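\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\LF}{L\mathbb F_\infty}

\begin{document}

\title[Graph products of a non-separable abelian algebra]{Non-isomorphism and classification of graph products of a non-separable abelian von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

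\begin{abstract}
Let $M_\Gamma$ be the graph product, over a finite graph $\Gamma$, of copies of a diffuse non-separable abelian tracial von Neumann algebra $A$. Edgeless graphs give the free powers $A^{*n}$. We prove that $M_\Gamma$ has trivial fundamental group whenever it is a factor. If $A$ is purely non-separable, we show that $M_\Gamma$ remembers the number of maximal cliques of $\Gamma$, and we decide exactly when $M_\Gamma\cong M_\Lambda^s$ for reduced triangle-free graphs $\Gamma,\Lambda$.
\end{abstract}

\maketitle

\section{Introduction}

The free group factor problem was recently solved in \cite{OAI26} (see also \cite{Sh26}): the II$_1$ factors $L\mathbb F_n=(L\mathbb Z)^{*n}$, $2\leq n\leq\infty$, are all isomorphic. Its non-separable version has the opposite answer. Boutonnet, Drimbe, Ioana and Popa \cite{BDIP24} proved that, for a diffuse non-separable abelian tracial von Neumann algebra $A$, the factors $A^{*n}$ are pairwise non-isomorphic, with $\mathcal F(A^{*n})=1$ for finite $n$. Amplifications of these factors were computed by Dykema and Zhao \cite{DZ25}, and Ma \cite{Ma26} proved unique free factorization for II$_1$ factors without separable MASAs.

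Free powers belong to a much larger family. Given a simple graph $\Gamma$, let $M_\Gamma$ be the graph product \cite{Ml04,CF17} of copies $A_v$ of $A$ indexed by the vertices of $\Gamma$. For $A=L\mathbb Z$ this is the von Neumann algebra of a right-angled Artin group. Horbez and Ioana \cite{HI25} showed that graph products of diffuse amenable algebras distinguish finite transvection-free graphs, those in which the link $\lk(v)$ of a vertex never lies in the star $\st(w)=\{w\}\cup\lk(w)$ of another. They also obtained trivial fundamental groups for graph products of II$_1$ factors over graphs of girth at least $5$ and minimal degree at least $2$. Edgeless graphs are as far as possible from these classes.

Our first result removes the restriction to edgeless graphs from the theorem of \cite{BDIP24}. It computes an isomorphism invariant $\rho(M)\in[0,\infty]$ of II$_1$ factors, the \emph{robust rank}, which satisfies $\rho(M^s)=\rho(M)/s$. A vertex is \emph{universal} if it is adjacent to all the others; $M_\Gamma$ is a factor exactly when there is no such vertex.

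\begin{thm}\label{main}
Let $A$ be a diffuse non-separable abelian tracial von Neumann algebra, and let $\lambda>0$ be the trace of its largest purely non-separable direct summand. Let $\Gamma$ be a countable graph with no infinite clique and no universal vertex. Then
$$\rho(M_\Gamma)=\sum_C\sum_T\lambda^{|T|}(1-\lambda)^{|C|-|T|},$$
where $C$ runs over the maximal cliques, and $T$ over the subsets of $C$ lying in no other maximal clique.

In particular, $\mathcal F(M_\Gamma)=1$ whenever $\Gamma$ is finite. If $A$ is purely non-separable, then $\rho(M_\Gamma)$ is the number of maximal cliques of $\Gamma$.
\end{thm}

For edgeless graphs this reads $\rho(A^{*n})=n\lambda$, $2\leq n\leq\infty$, which gives back \cite[Theorem 1.1]{BDIP24}.

To go further, call a graph \emph{reduced} if it is finite, has no universal vertex, and its vertices have distinct stars. The last condition costs nothing when $A\ot A\cong A$, as for $L\mathbb R$ or $(L\mathbb Z)^\omega$, since vertices with the same star can then be merged. A reduced graph with $k$ maximal cliques has fewer than $2^k$ vertices. So for purely non-separable $A$, each factor arises from only finitely many reduced graphs.

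Let $\Gamma^\circ$ be the induced subgraph on the vertices whose star is maximal under inclusion. Group its vertices into \emph{classes} according to their link in $\Gamma^\circ$, and let $\overline\Gamma$ be the resulting quotient graph. We write $|c|$ for the number of vertices in a class $c$.

\begin{thm}\label{general}
Let $A$ be purely non-separable, let $\Gamma,\Lambda$ be reduced, and assume that $M_\Gamma\cong M_\Lambda^s$. Then there is a graph isomorphism $\sigma:\overline\Gamma\to\overline\Lambda$. If $\Gamma=\Gamma^\circ$, then $\Lambda=\Lambda^\circ$, and $\sigma$ can be chosen so that $\prod_{c\in K}|\sigma c|=s\prod_{c\in K}|c|$ for every maximal clique $K$ of $\overline\Gamma$.

In particular, if no star of $\Gamma$ is contained in another and no two links are equal, then $M_\Gamma\cong M_\Lambda$ only when $\Gamma\cong\Lambda$.
\end{thm}

The sizes of the classes are not always invariants, and for triangle-free graphs we determine exactly how they can change. If $\Gamma$ is reduced and triangle-free, then $\Gamma^\circ$ is obtained by deleting the leaves. We let $\ell(v)$ be the number of leaves attached to $v$. Denote by $a(\Gamma)$ the number of isolated vertices, and by $b(\Gamma)$ the total number of edges in the components of the form $K_{1,k}$. We call the remaining components \emph{large}.

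\begin{defn}\label{rescaling}
Let $\Gamma,\Lambda$ be connected reduced triangle-free graphs. An isomorphism $\sigma:\overline\Gamma\to\overline\Lambda$ is an \emph{$s$-rescaling} if the numbers $t_c=|\sigma c|/|c|$ satisfy the following for all adjacent classes $c,d$:
\begin{itemize}
\item $t_ct_d=s$;
\item for every $k$, the proportion of $v\in c$ with $\ell(v)=k$ equals the proportion of $w\in\sigma c$ with $\ell(w)=t_dk$.
\end{itemize}
When $\overline\Gamma$ is bipartite, $t$ is constant on each of its two sides. A side $U$ is \emph{flexible} if:
\begin{itemize}
\item[(F1)] for every $v\in c\in U$, there is $v'\neq v$ in $\Gamma^\circ$ with $\lk(v)\cap\Gamma^\circ\subset\lk(v')$;
\item[(F2)] there is a tree with vertex set $U$ in which $\lk(d)$ is connected, for every class $d\notin U$.
\end{itemize}
The rescaling is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $t\equiv1$, so that $s=1$ and $\Gamma\cong\Lambda$;
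\item[(b)] the graphs are bipartite, and $U$ and $\sigma U$ are flexible for each side $U$ on which $t\neq1$;
\item[(c)] $\Gamma$ and $\Lambda$ are both trees of diameter at most $4$.
\end{itemize}
\end{defn}

\begin{thm}\label{classification}
Let $A$ be purely non-separable, let $\Gamma,\Lambda$ be reduced triangle-free graphs, and let $s>0$.

Then $M_\Gamma\cong M_\Lambda^s$ if and only if $a(\Lambda)=s\,a(\Gamma)$, $b(\Lambda)=s\,b(\Gamma)$, and the large components of $\Gamma$ and $\Lambda$ can be matched bijectively by admissible $s$-rescalings.
\end{thm}

For example, replace the vertices of a graph alternately by classes of sizes $m,n\geq2$. If we start from a path with five vertices, then $M_\Gamma$ remembers exactly the product $mn$. If we start from a hexagon, it remembers the pair $\{m,n\}$. Among reduced trees, $M_\Gamma$ determines $\Gamma$ with one family of exceptions. Let $T(n;j,k)$ have a center carrying $nk$ leaves and $n$ further neighbors, each carrying $j$ leaves. Then $T(n;j,k)$ and $T(n;k,j)$ give the same factor, for all $n\geq2$ and $j,k\geq1$.

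As in \cite{BDIP24}, we obtain our invariants by counting MASAs, after a reduction to separable subalgebras. The sans-rank of \cite{BDIP24} counts all singular purely non-separable MASAs. Once there are edges this is too many, since $A_v$ can be tensored with a separable singular MASA of its link algebra. We count only the MASAs whose maximality survives the removal of countably many generators, and we show that these all come from maximal cliques (Sections \ref{rank} and \ref{robust}). In Section \ref{recover} we recover the graph from their position. When (F2) fails, a cycle in the graph yields a canonical bimodule of finite dimension, and this dimension prevents rescaling.

Section \ref{construct} builds the isomorphisms in Theorem \ref{classification}, and is the only place where \cite{OAI26} is used. Its starting point is a variant of the compression formulas of \cite{Dy93,DR00,DZ25}; related control of the free components appears in \cite{BDH24,Sh26}. The idea of amplifying two tensor factors in opposite directions goes back to \cite{Ra94}. For graphs with triangles we do not obtain a complete classification, see Section \ref{remarks}.

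\section{The robust rank of a II$_1$ factor}\label{rank}

All von Neumann algebras carry a faithful normal tracial state $\tau$. Inclusions and the isomorphisms that we construct preserve it. Separable means having separable predual, and \emph{purely non-separable} means having no separable nonzero corner. We write $[X]$ for the closed linear span of a set $X$ in $L^2$, and $\Mat_n(N)$ for the $n\times n$ matrices over $N$.

\subsection{Intertwining by bimodules}

\begin{thm}[\cite{Po06}]\label{popa}
For von Neumann subalgebras $P\subset pMp$ and $Q\subset M$, the following are equivalent.
\begin{enumerate}
\item There are nonzero projections $z\in P$, $r\in Q$, a normal unital $*$-homomorphism $\pi:zPz\to rQr$, and a nonzero partial isometry $w\in rMz$ with $\pi(x)w=wx$ for $x\in zPz$.
\item No net $u_i\in\mathcal U(P)$ satisfies $\|E_Q(xu_iy)\|_2\to0$ for all $x,y\in M$.
\end{enumerate}
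\end{thm}

In this case we write $P\prec_MQ$. If $P\nprec_MQ_j$ for $j=1,\dots,n$, then a single net works for all $j$, as one sees by using $\bigoplus_jQ_j\subset\Mat_n(M)$. Also, (1) shows that
\begin{equation}\label{abelian}
\text{if $M$ is abelian and $P\prec_MQ$, then $Py\subset Qy$ for a nonzero projection $y\in Mp$.}
\end{equation}

\subsection{Graph products}

Let $M$ be the graph product of tracial algebras $(A_v)_{v\in\Gamma}$. For $S\subset\Gamma$, let $M_S$ be generated by the $A_v$, $v\in S$. If $F$ is a clique, we also write $A_F=M_F=\overline\bigotimes_{v\in F}A_v$. Let $S^\perp$ be the set of vertices adjacent to every vertex of $S$. By \cite{CF17},
\begin{equation}\label{afp}
M_{S\cup T}=M_S*_{M_{S\cap T}}M_T\quad\text{if no edge joins $S\setminus T$ to $T\setminus S$.}
\end{equation}

Let $W$ be the right-angled Coxeter group of $\Gamma$. Then $L^2(M)=\bigoplus_{g\in W}H_g$, where for a reduced word $g=v_1\cdots v_n$ the space $H_g$ is spanned by the products $a_1\cdots a_n$ with $a_i\in A_{v_i}\ominus\mathbb C$. Fix $S,T\subset\Gamma$. For $g$ of minimal length in $W_SgW_T$, put $L_g=[M_SH_gM_T]$, and let $U_g$ be the set of vertices of $S\cap T$ adjacent to all letters of $g$. Then $L^2(M)=\bigoplus_gL_g$, and the bimodule $L_g$ is a multiple of $L^2(M_S)\otimes_{M_{U_g}}L^2(M_T)$ \cite{CdS24}. Indeed, $M_{U_g}$ commutes with $H_g$, and each element of $W_SgW_T$ is uniquely a length-additive product $hgh'$, with $h'\in W_T$ and $h\in W_S$ minimal in $hW_{U_g}$.

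\begin{lem}\label{central}
Let $\pi_1:P\to M_S$ and $\pi_2:P\to M_T$ be normal $*$-homomorphisms. Suppose that $\xi\in\pi_1(1)L^2(M)$ satisfies $\pi_1(x)\xi=\xi\pi_2(x)$ for all $x\in P$. If $\xi$ has a nonzero component in $L_g$, then $\pi_1(P)\prec_{M_S}M_{U_g}$.
\end{lem}

\begin{proof}
Otherwise, take unitaries $u_i\in P$ such that $\pi_1(u_i)$ is a net as in Theorem \ref{popa}. Then $\langle\pi_1(u_i)\eta,\eta\pi_2(u_i)\rangle\to0$ for all $\eta\in L_g$, as one checks on finite sums of elementary tensors. For the component $\eta$ of $\xi$, this inner product equals $\|\eta\|^2$.
\end{proof}

Suppose that the $A_v$ are diffuse abelian. If $U\subsetneq F$ are cliques, no corner of $A_F$ intertwines into $A_U$ inside $A_F$. Lemma \ref{central} therefore gives
\begin{equation}\label{commutant}
A_F'\cap M=M_{F\cup F^\perp}.
\end{equation}
It also shows that the algebras $A_C$ of the maximal cliques are MASAs, no two of which have unitarily conjugate corners. By \eqref{commutant}, the center of $M_S$ is $A_Z$, where $Z$ is the set of universal vertices of $S$. Hence $M_S$ is of type II$_1$ unless $S$ is a clique.

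\begin{lem}\label{words}
For $R,T_1,\dots,T_n\subset\Gamma$, we have $[E_{M_R}(M_{T_1}\cdots M_{T_n})]=[M_{R\cap T_1}\cdots M_{R\cap T_n}]$.
\end{lem}

\begin{proof}
Consider a product $a_1\cdots a_m$ with $a_i\in A_{v_i}$, where $v_1\cdots v_m$ is a concatenation of words in $T_1,\dots,T_n$. By subtracting traces and merging letters, it becomes a sum of reduced products indexed by subsequences of $v_1\cdots v_m$. Each of these either has all its letters in $R$ or is orthogonal to $M_R$. This proves one inclusion, and the other is clear.
\end{proof}

Given inclusions $B\subset N$ and $B\subset D$, we say that $N*_BD$ is obtained by \emph{attaching} $D$ to $N$ along $B$. The next fact is standard.

\begin{lem}\label{attach}
Let $\widehat N$ be obtained from $N$ by attaching $D_1,\dots,D_m$ along $B_1,\dots,B_m\subset N$. Let $r=r_1+\dots+r_m$ with $r_j\geq1$, and consider the block diagonal algebras $B=\bigoplus_j\Mat_{r_j}(B_j)$ and $D=\bigoplus_j\Mat_{r_j}(D_j)$. Then $\Mat_r(\widehat N)=\Mat_r(N)*_BD$.
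\end{lem}

\begin{proof}
The two algebras generate $\Mat_r(\widehat N)$. Take an alternating product of elements of $D\ominus B$ and $\Mat_r(N)\ominus B$, involving at least one of the former. Its entries are sums of words $x_0y_1x_1\cdots y_nx_n$, where $y_i\in D_{j_i}\ominus B_{j_i}$, $x_i\in N$, and $E_{B_{j_i}}(x_i)=0$ whenever $j_i=j_{i+1}$. These words are orthogonal to $N$, because the algebras $N*_{B_j}D_j$ are free over $N$.
\end{proof}

\subsection{Robust MASAs}

\begin{defn}
Let $M$ be a II$_1$ factor. A MASA $D\subset pMp$ is \emph{robust} if $D_1'\cap pMp=D$ for every von Neumann subalgebra $D_1\subset D$ that generates $D$ together with countably many elements. Two MASAs are \emph{disjoint} if they have no unitarily conjugate nonzero corners. The \emph{robust rank} $\rho(M)$ is the supremum of $\sum_i\tau(p_i)$ over all families of pairwise disjoint robust MASAs $D_i\subset p_iMp_i$.
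\end{defn}

\begin{prop}\label{scaling}
Corners of a robust MASA are robust, and orthogonal corners are disjoint. Moreover, $\rho(M^s)=\rho(M)/s$ for every $s>0$.
\end{prop}

\begin{proof}
For a subalgebra $D_1$ of a corner $Dz$, apply the robustness of $D$ to $D_1\oplus D(p-z)$. This proves the first claim.

Suppose that a partial isometry $w$, with orthogonal supports $z_1,z_2\in D$, conjugates $Dz_1$ onto $Dz_2$. Then $w$ commutes with $\{x+wxw^*\mid x\in Dz_1\}$, and this algebra generates $D(z_1+z_2)$ together with $z_1$. This contradicts robustness.

Consequently, given a nonzero projection $q\in M$, we can cut any disjoint family into pieces of trace at most $\tau(q)$ and conjugate these under $q$. Thus $\rho(qMq)=\rho(M)/\tau(q)$, and the formula follows.
\end{proof}

\section{Robust MASAs in graph products}\label{robust}

In this section, $\Gamma$ is countable with no infinite clique, and $M$ is the graph product of diffuse abelian algebras $A_v$, which may depend on $v$.

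\subsection{Separability of relative commutants}

The following is a graph product version, relative to the center, of \cite[Theorem 3.1]{BDIP24}.

\begin{thm}\label{separable}
Let $F$ be a set of universal vertices of $\Gamma$. Suppose that $P\subset qMq$ satisfies $P\nprec_MM_{\st(v)}$ for all $v\notin F$. Then $P'\cap qMq\subset A_F\ot N_0$ for a separable subalgebra $N_0\subset M_{\Gamma\setminus F}$.
\end{thm}

\begin{proof}
Each element of $M$ lies in an algebra generated by separable subalgebras of the $A_v$. A diagonal argument therefore gives unitaries $u_n\in P$ and separable subalgebras $B_v\subset A_v$, $v\notin F$, generating an algebra $N_0$, with the following properties. The $u_n$ lie in $N=A_F\ot N_0$, and
$$\|E_{M_{\st(v)}}(xu_ny)\|_2\to0\quad\text{for all }v\notin F\text{ and }x,y\in N_0.$$
Indeed, at step $n$ we apply Theorem \ref{popa} to the first $n$ vertices and to the first $n$ terms of dense sequences in the unit balls of the algebras built so far. We then enlarge the $B_v$ to accommodate $u_n$.

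Since $A_F$ is central and lies in every $M_{\st(v)}$, the convergence holds for all $x,y\in N$. View $N$ as the graph product of the $B_v$, with $B_v=A_v$ for $v\in F$. Then $P_0=P\cap N$ satisfies $P_0\nprec_NN_{\st(v)}$ for all $v\notin F$.

For $v\notin F$, there are an abelian algebra $B_{\hat v}$ and an embedding $A_v\subset B_v\ot B_{\hat v}$ which is the identity on $B_v$. To see this, adjoin the projections of $A_v$ one at a time by transfinite induction. A projection $e$ is adjoined to a subalgebra $B$ by sending it to the function $x\mapsto1_{[x,1]}(E_B(e))$ in $B\ot L^\infty[0,1]$.

Enlarge $\Gamma$ by a vertex $\hat v$ with link $\st(v)$ for each $v\notin F$, joining $\hat v$ to $\hat w$ when $v,w$ are adjacent. Let $\widehat M$ be the graph product of all the $B_v$ and $B_{\hat v}$. Then $N\subset M\subset\widehat M$, and $N=\widehat M_\Gamma$. Apply Lemma \ref{central} in $\widehat M$ with $S=T=\Gamma$. Any minimal $g\neq1$ contains a letter $\hat v$, so $U_g\subset\st(v)$. Hence an element of $P_0'\cap q\widehat Mq$ has no component in $L_g$, and so it belongs to $N$.
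\end{proof}

\subsection{Identification of the robust MASAs}

From now on $\Gamma$ has no universal vertex, so that $M$ is a II$_1$ factor.

\begin{prop}\label{locate}
Every robust MASA $D\subset qMq$ has a nonzero corner which is unitarily conjugate to a corner of $A_C$, for some maximal clique $C$.
\end{prop}

\begin{proof}
Choose a clique $F$, possibly empty, which is maximal among those for which a nonzero corner of $D$ can be conjugated into $M_{F\cup F^\perp}$. We may assume that $D\subset qM_{F\cup F^\perp}q$.

Let $v\in F^\perp$ and $G=F\cup\{v\}$. We claim that $D\nprec_MM_{G\cup G^\perp}$. Otherwise, take $\pi:Dz\to rM_{G\cup G^\perp}r$ and $w$ as in Theorem \ref{popa}. Then $w^*w\in D$, while $ww^*$ belongs to $Q=\pi(Dz)'\cap rMr$. Let $D_2$ be a MASA of $Q$ containing $A_Gr$. It also contains $\pi(Dz)$, which is central in $Q$. In a finite von Neumann algebra, every projection is equivalent to one in a given MASA \cite{Ka84}. So after multiplying $w$ on the left by an element of $Q$, we have $ww^*\in D_2$. Then $wDw^*=\pi(Dz)ww^*\subset D_2$ commutes with $A_G$. By \eqref{commutant}, this contradicts the maximality of $F$.

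The star of $v$ in the graph $F\cup F^\perp$ is $G\cup G^\perp$. Theorem \ref{separable}, applied to this graph, gives $D\subset A_F\ot N_0$ with $N_0$ separable. We have $A_Fq\subset D$, since $A_Fq$ commutes with $D$. Thus $D$ is generated by $A_Fq$ and the elements $E_D(qxq)$, with $x$ in a countable dense subset of $N_0$. By robustness, $D=(A_Fq)'\cap qMq\supset qM_{F\cup F^\perp}q$. So $M_{F\cup F^\perp}$ has an abelian corner, and $C=F\cup F^\perp$ is a clique. It is clearly maximal, and $D=A_Cq$.
\end{proof}

Let $p_v\in A_v$ be the projection such that $A_vp_v$ is purely non-separable and $A_v(1-p_v)$ is separable. For a subset $T$ of a maximal clique $C$, put $p_{C,T}=\prod_{v\in T}p_v\prod_{v\in C\setminus T}(1-p_v)$. Let $p_C$ be the sum of the $p_{C,T}$ over all $T$ that lie in no other maximal clique.

\begin{prop}\label{part}
A corner $A_Cz$ is robust if and only if $z\leq p_C$.
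\end{prop}

\begin{proof}
Suppose that $y=zp_{C,T}\neq0$, where $T$ lies in a second maximal clique. Then $A_Cy$ is countably generated over $A_Ty$. The relative commutant of $A_Ty$ contains $yM_{T\cup T^\perp}y$, which is not abelian because $T\cup T^\perp$ is not a clique. So $A_Cz$ is not robust.

Conversely, let $D=A_Cp_C$ be generated by $D_1$ and a countable set $X$, and suppose that the relative commutant of $D_1$ is larger than $D$. By Lemma \ref{central} and \eqref{abelian}, we have $D_1y\subset A_{U_g}y$ for a nonzero projection $y\in D$ and a minimal $g\neq1$. Here $U_g\subset\lk(v)$ for a letter $v\notin C$ of $g$.

We may assume that $y\leq p_{C,T}$, where $T$ lies in no other maximal clique. Then $T\not\subset\lk(v)$, so there is $w\in T\setminus U_g$. Choose a separable $B\subset A_w$ with $X\cup\{y\}\subset A_{C\setminus\{w\}}\ot B$. This algebra contains $A_Cy$, so $ay=E_B(a)y$ for all $a\in A_w$. Applying $E_{A_w}$, we get $A_wr=Br$, where $r$ is the support of $E_{A_w}(y)$. As $0\neq r\leq p_w$, this is impossible.
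\end{proof}

\subsection{Proof of Theorem \ref{main}}

The MASAs $A_Cp_C$ are robust and pairwise disjoint, so $\rho(M)\geq\sum_C\tau(p_C)$.

Conversely, consider a disjoint family of robust MASAs. By Propositions \ref{locate} and \ref{part} and a maximality argument, its members can be cut into pieces, each conjugate to some $A_Cz$ with $z\leq p_C$. The pieces are pairwise disjoint by Proposition \ref{scaling}, so the projections $z$ associated with a given $C$ are orthogonal. Hence $\rho(M)=\sum_C\tau(p_C)$, which is the stated formula when $A_v=A$ for all $v$.

If $\Gamma$ is finite, the sum is finite, and the terms with $T=C$ are positive. Proposition \ref{scaling} then gives $\mathcal F(M_\Gamma)=1$. If $\lambda=1$, then $p_C=1$ for every $C$. \qed

\section{Recovering the graph}\label{recover}

Throughout this section, $A$ is purely non-separable, $\Gamma,\Lambda$ are reduced, and $M_\Gamma\cong M_\Lambda^s$.

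\subsection{Vertex algebras}

Let $\cM_\Gamma$ be the algebra of matrices over $M_\Gamma$ indexed by the maximal cliques, with matrix units $e_{CC'}$ and non-normalized trace $\Tr$. It contains the diagonal MASA $\cA_\Gamma=\bigoplus_CA_Ce_{CC}$, an analogue of the unfolded sans-core of \cite{BDIP24}.

\begin{lem}\label{core}
There is an isomorphism $\Theta:\cM_\Gamma\to\cM_\Lambda$ with $\Tr\circ\,\Theta=s\Tr$ and $\Theta(\cA_\Gamma)=\cA_\Lambda$.
\end{lem}

\begin{proof}
By Theorem \ref{main}, $\Lambda$ has $s$ times as many maximal cliques as $\Gamma$. This gives an isomorphism $\Theta$ with $\Tr\circ\,\Theta=s\Tr$. Proposition \ref{locate} provides a partition of unity $(q_j)$ in $\Theta(\cA_\Gamma)$ and partial isometries $w_j$, with $w_j^*w_j=q_j$, which conjugate $\Theta(\cA_\Gamma)q_j$ onto corners of $\cA_\Lambda$. The algebras $\Theta(\cA_\Gamma)q_j$ are pairwise disjoint, so the ranges of the $w_j$ are orthogonal. Thus $\sum_jw_j$ is a unitary, and we conjugate $\Theta$ by it.
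\end{proof}

For $v\in\Gamma$, put $f_v=\sum_{C\ni v}e_{CC}$, and let $\cQ_v$ consist of the matrices in $f_v\cM_\Gamma f_v$ with entries in $M_{\st(v)}$. Note that
$$\st(v)\subset\st(v')\iff f_v\leq f_{v'}\iff\cQ_v\subset\cQ_{v'}.$$
For $v\in\Gamma^\circ$, the center of $\cQ_v$ is $A_vf_v$. A nonzero projection in this center has a nonzero entry at every $C\ni v$. Hence
\begin{equation}\label{summand}
\text{if $v,v'\in\Gamma^\circ$ and a nonzero direct summand of $\cQ_v$ lies in $\cQ_{v'}$, then $v=v'$.}
\end{equation}
For a class $c$, the projections $f_v$, $v\in c$, are orthogonal. We put $f_c=\sum_{v\in c}f_v$ and $\cQ_c=\bigoplus_{v\in c}\cQ_v$. The same notation is used for $\Lambda$.

\begin{lem}\label{diffuse}
Let $z\in\cA_\Gamma$ be a nonzero projection, and let $\cA_\Gamma z\subset Q\subset z\cM_\Gamma z$ be a von Neumann algebra with diffuse center. Then a nonzero direct summand of $Q$ lies in $\cQ_v$, for some $v\in\Gamma^\circ$.
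\end{lem}

\begin{proof}
The center $B$ of $Q$ lies in $\cA_\Gamma z$. Write its elements as $b=\sum_Cb_Ce_{CC}$. Choose a maximal clique $C$, a subset $F\subset C$ and a nonzero projection $y\in A_C$ such that $ye_{CC}\leq z$ and $b_Cy\in A_Fy$ for all $b\in B$, with $|F|$ as small as possible. Let $r$ be the support of $E_{A_F}(y)$. Define a normal $*$-homomorphism $\pi:B\to A_Fr$ by $\pi(b)y=b_Cy$. As $B$ is diffuse, $F\neq\emptyset$. By \eqref{abelian} and minimality, $\pi(B)\nprec_{A_F}A_U$ for every $U\subsetneq F$.

For $x\in Q$ and a maximal clique $C'$, the element $\xi=yx_{CC'}$ satisfies $\pi(b)\xi=\xi b_{C'}$. By Lemma \ref{central} with $S=F$ and $T=C'$, it has components only where $U_g=F$. So either $\xi=0$, or $F\subset C'$ and $\xi\in M_{F\cup F^\perp}$. Fix $v\in F$. We have shown that $ye_{CC}Q\subset\cQ_v$, and therefore $Qye_{CC}Q\subset\cQ_v$. The weakly closed span of $Qye_{CC}Q$ is a direct summand of $Q$. Finally, we can replace $v$ by a vertex of $\Gamma^\circ$ whose star contains $\st(v)$.
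\end{proof}

\begin{prop}\label{sigma}
There is a graph isomorphism $\sigma:\overline\Gamma\to\overline\Lambda$ such that $\Theta(\cQ_c)=\cQ_{\sigma c}$ for every class $c$.
\end{prop}

\begin{proof}
Identify $\cM_\Gamma$ with $\cM_\Lambda$ through $\Theta$. For $v\in\Gamma^\circ$ and $w\in\Lambda^\circ$, let $z_{vw}$ be the unit of the largest common direct summand of $\cQ_v$ and $\cQ_w$. By \eqref{summand}, these projections are orthogonal when either index is fixed.

We claim that $\sum_wz_{vw}=f_v$. Let $y\neq0$ be a central projection of $\cQ_v$. By Lemma \ref{diffuse}, after shrinking $y$ we have $\cQ_vy\subset\cQ_w$ for some $w\in\Lambda^\circ$. Applying the lemma to the summand of $\cQ_w$ given by the central support of $y$, we find a central projection $y'\in\cQ_w$ with $yy'\neq0$ and $\cQ_wy'\subset\cQ_{v'}$ for some $v'\in\Gamma^\circ$. The projection $yy'\in\cA_\Gamma f_v$ is central in $\cQ_v$, and
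$$\cQ_vyy'\subset\cQ_wy'\subset\cQ_{v'}.$$
By \eqref{summand}, $v'=v$. Hence $yy'$ is central in $\cQ_w$ too, and $\cQ_vyy'=\cQ_wyy'$. This proves the claim. By symmetry, $\sum_vz_{vw}=f_w$.

Call $v,w$ related if $z_{vw}\neq0$. Every vertex of $\Gamma^\circ$ or $\Lambda^\circ$ is related to some vertex. Let $(v,w)$ and $(v',w')$ be distinct related pairs. Then $z_{vw}z_{v'w'}\neq0$ if and only if $v,v'$ are adjacent, since in that case $A_v$ and $A_{v'}$ are in tensor position, and otherwise the projections are orthogonal. By symmetry, this holds if and only if $w,w'$ are adjacent. It follows that $v,v'$ are in the same class exactly when $w,w'$ are. The relation thus induces an isomorphism $\sigma$, and summing over the $z_{vw}$ gives $\cQ_c=\cQ_{\sigma c}$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

Take $\sigma$ from Proposition \ref{sigma}. Let $\mathcal B$ be generated by the centers of the $\cQ_c$. Then $\mathcal Be_{CC}=A_{C\cap\Gamma^\circ}e_{CC}$, and if $\Gamma=\Gamma^\circ$ then $e_{CC}=\prod_{v\in C}f_v\in\mathcal B$. So $\mathcal B=\cA_\Gamma$ if and only if $\Gamma=\Gamma^\circ$, and this property passes to $\Lambda$. When it holds, $\Tr(\prod_{c\in K}f_c)=\prod_{c\in K}|c|$ for each maximal clique $K$ of $\overline\Gamma$, which gives the product formula. If moreover $s=1$ and $|c|=1$ for all $c$, the formula forces $|\sigma c|=1$ for all $c$. \qed

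\subsection{Necessity in Theorem \ref{classification}}

Assume now that $\Gamma,\Lambda$ are triangle-free. Matrices are then indexed by the edges and the isolated vertices.

The isolated vertices of $\Gamma$ and the centers of its components $K_{1,k}$, if there are any, form a single class $c_0$. This is the only isolated vertex of $\overline\Gamma$. The units of the abelian and type II$_1$ parts of $\cQ_{c_0}$ have traces $a(\Gamma)$ and $b(\Gamma)$. Hence $a(\Lambda)=s\,a(\Gamma)$ and $b(\Lambda)=s\,b(\Gamma)$. The other components of $\overline\Gamma$ correspond to the large components of $\Gamma$, so $\sigma$ matches these with the large components of $\Lambda$. From now on we work within one matched pair.

For adjacent classes $c,d$, we have $\Tr(f_cf_d)=|c||d|$, so $t_ct_d=s$. The center-valued trace of $f_cf_d\in\cQ_c$ equals $|d|/\deg v$ on the summand $\cQ_v$. Therefore $\Theta$ maps
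$$\sum_{v\in c,\ \deg v=n}f_v\quad\text{to}\quad\sum_{w\in\sigma c,\ \deg w=t_dn}f_w.$$
Multiplying by $f_d$ and $f_{\sigma d}$ and taking traces, we see that the corresponding proportions of vertices in $c$ and $\sigma c$ agree. The number of neighbors that are not leaves is also multiplied by $t_d=s/t_c$. Thus $\sigma$ is an $s$-rescaling, and it remains to show that it is admissible.

We identify a set $S$ of classes with the union of these classes, and $|S|$ denotes the number of vertices in the union. Call a nonempty set $S$ a \emph{common link at $c$} if it is the intersection of $\lk(c)$ with the links in $\overline\Gamma$ of one or more other classes. For such $S$, let
$$\cQ(c,S)=\bigoplus_{v\in c}A_v\ot\Mat_{|S|}(M_S)\subset\cQ_c,$$
where the matrices in the summand of $v$ are indexed by the edges $vw$, $w\in S$.

\begin{lem}\label{common}
If $S$ is a common link at $c$, then $\Theta(\cQ(c,S))=\cQ(\sigma c,\sigma S)$.
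\end{lem}

\begin{proof}
By taking intersections, we may assume that $S=\lk(c)\cap\lk(c')$ with $c'\neq c$. Put $\cQ_S=\bigoplus_{d\in S}\cQ_d$, and consider the orthogonal projection of $[\cQ_S\cQ_{c'}\cQ_S]$ to $L^2(\cQ_c)$. Its nonzero entries are at the positions $(vw,vw')$ with $v\in c$ and $w,w'\in S$. Such an entry is spanned by
$$E_{M_{\st(v)}}\big(M_{\st(w)}M_{\st(v')}M_{\st(w')}\big),\quad v'\in c'.$$
We have $\st(v)\cap\st(w)=\{v,w\}$ and $\st(v)\cap\st(v')=S$. By Lemma \ref{words}, the entry is $L^2(A_v\ot M_S)$. So the projection spans $L^2(\cQ(c,S))$, and this description is preserved by $\Theta$.
\end{proof}

\begin{lem}\label{cycle}
Let $c,x_1,\dots,x_m,c$ be a closed walk in $\overline\Gamma$ with $m\geq4$ and $x_2,x_{m-1}\neq c$. Let $S$ be either $\lk(x_{m-1})$, or a common link at $x_{m-1}$ containing $x_{m-2}$ and $x_m$. Assume that:
\begin{enumerate}
\item $x_i$ is at distance at least $3$ from $c$, for $2<i<m-1$;
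\item the sets $R=\lk(c)\cap\lk(x_2)$ and $R'=\lk(c)\cap S$ are disjoint.
\end{enumerate}
Then $t_{x_1}=1$.
\end{lem}

\begin{proof}
Put $\mathcal P_i=\cQ_{x_i}$, except that $\mathcal P_{m-1}=\cQ(x_{m-1},S)$ if $S\neq\lk(x_{m-1})$. Let $\mathcal H$ be the closed span of the projection of $\mathcal P_1\cdots\mathcal P_m$ to $L^2(\cQ_c)$. Its nonzero entries are at the positions $(vv_1,vv_m)$ with $v\in c$, $v_1\in x_1$ and $v_m\in x_m$. They are spanned by the sets $E_{M_{\st(v)}}(M_{T_1}\cdots M_{T_m})$, where $v_i\in x_i$ and $T_i=\st(v_i)$, except that $T_{m-1}=\{v_{m-1}\}\cup S$ in the exceptional case. The intersections $T_i\cap\st(v)$ are, in order,
$$\{v,v_1\},\quad R,\quad\emptyset,\ \dots,\ \emptyset,\quad R',\quad\{v,v_m\}.$$
Since $v_1\in R$ and $v_m\in R'$, Lemma \ref{words} shows that each such entry is $[A_vM_RM_{R'}]$. The algebras $M_R$ and $M_{R'}$ are free and in tensor position with $A_v$. Hence
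$$\mathcal K:=[\cQ(c,R)\,\mathcal H\,\cQ(c,R')]\cong\bigoplus_{v\in c}L^2(A_v)\otimes L^2(M_R)^{\oplus|R|}\otimes L^2(M_{R'})^{\oplus|R'|}.$$
The left action of $\cQ(c,R)$ and the right action of $\cQ(c,R')$ on $\mathcal K$ generate
$$\bigoplus_{v\in c}A_v\ot\Mat_{|R|}(M_R)\ot\Mat_{|R'|}(M_{R'})^{\rm op}.$$
The Murray--von Neumann coupling function of this representation is the constant $1/(|R||R'|)$.

The sets $R,R'$ are common links at $c$. By Proposition \ref{sigma} and Lemma \ref{common}, $\Theta$ carries this representation to the one built in the same way from $\Lambda$. Therefore $|R||R'|=|\sigma R||\sigma R'|$. All classes adjacent to $c$ have the same value of $t$, so $t_{x_1}^2=1$.
\end{proof}

We now distinguish three cases.

\smallskip
\emph{Case 1: $\overline\Gamma$ is not bipartite.} Then $t$ is constant. Let $c,x_1,\dots,x_m$ be a shortest odd cycle, so that $m\geq4$, and take $S=\lk(x_{m-1})$. A shortest odd cycle is isometrically embedded, which gives (1). An element of $R\cap R'$ would close the path $x_2,\dots,x_{m-1}$ to an odd closed walk of length $m-1$, so (2) holds as well. Thus $t\equiv1$.

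\smallskip
\emph{Case 2: $\overline\Gamma$ is a single edge $cd$.} Put $f=f_cf_d$. Suppose that one of the classes is a singleton, say $d=\{v\}$. This means exactly that $\Gamma$ is a tree of diameter at most $4$. Then $M_\Gamma$ is obtained from $M_{\st(v)}$ by attaching $M_{\st(w)}$ along $A_{\{v,w\}}$, for $w\in c$. Lemma \ref{attach} gives
\begin{equation}\label{tree}
\Mat_{|c||d|}(M_\Gamma)=f\cQ_cf*_{\cA_\Gamma f}f\cQ_df.
\end{equation}
If instead there are $v\neq v'$ in $c$ and $w\neq w'$ in $d$, then $f\cQ_cf$ and $f\cQ_df$ are not free over $\cA_\Gamma f$, because
$$e_{vw,vw'}\,e_{vw',v'w'}\,e_{v'w',v'w}\,e_{v'w,vw}=e_{vw,vw}.$$
So either both graphs are trees and (c) holds, or all four classes have at least two elements. In the latter case all sides are flexible, and (b) holds.

\smallskip
\emph{Case 3: $\overline\Gamma$ is bipartite and not a single edge.} We show that $t=1$ on any side $U$ which is not flexible. Together with the same statement for $\Theta^{-1}$, this gives (b).

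Suppose that (F1) fails at $v\in d\in U$. Then $d=\{v\}$, and the links of the neighbors of $d$ in $\overline\Gamma$ have intersection $\{d\}$. There are at least two such neighbors, as $\overline\Gamma$ is not an edge. So $\{d\}$ is a common link at any neighbor $c$. Since $\cQ(c,\{d\})$ is abelian, Lemma \ref{common} forces $|\sigma d|=1$. Thus $t_d=1$.

Suppose that (F2) fails. We use the following theorem \cite{Du78,Fl78,Sl78}. A finite family of nonempty subsets of $U$ consists of subtrees of some tree on $U$ if and only if every pairwise intersecting subfamily has a common point and the intersection graph has no induced cycle of length at least $4$. Applied to the links of the classes outside $U$, it leaves two possibilities.

In the first, $\lk(c_0),\dots,\lk(c_n)$, $n\geq3$, form an induced cycle in the intersection graph. Pick $d_i\in\lk(c_i)\cap\lk(c_{i+1})$, with indices modulo $n+1$. Lemma \ref{cycle} applies to the walk $c_0,d_0,c_1,d_1,\dots,c_n,d_n,c_0$ with $S=\lk(c_n)$.

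In the second, $\lk(c_0),\dots,\lk(c_n)$, $n\geq2$, have empty intersection, while every proper subfamily has a common point. Put $S=\bigcap_{i\geq2}\lk(c_i)$, and pick $d_0\in\lk(c_0)\cap\lk(c_1)$, $d_1\in\lk(c_1)\cap S$ and $d_2\in S\cap\lk(c_0)$. Then $d_1\notin\lk(c_0)$, and Lemma \ref{cycle} applies to $c_0,d_0,c_1,d_1,c_2,d_2,c_0$.

In both cases $t_{d_0}=1$, with $d_0\in U$. This proves the necessity part of Theorem \ref{classification}.

\section{Construction of isomorphisms}\label{construct}

In this section $A$ can be any diffuse abelian tracial von Neumann algebra. We use three known results.
\begin{itemize}
\item Any finite direct sum of copies of $A$, with any positive weights, is isomorphic to $A$. This follows from Maharam's theorem \cite{Mah42}.
\item The algebras $L((\mathbb Z/3\mathbb Z)^{*m})$ for $m\geq2$, and $\LF*B$ for finite dimensional $B$, are interpolated free group factors, and so are their amplifications \cite{Dy93,Dy94,Ra94}.
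\item The interpolated free group factors $L\mathbb F_r$, $1<r\leq\infty$, are all isomorphic \cite{OAI26,Sh26}.
\end{itemize}

\subsection{Extending isomorphisms}

Let $B\subset N$ and $B'\subset N'$. We say that an isomorphism $\theta:N\to N'$ \emph{induces} an isomorphism $\beta:B\to B'$ if $\theta|_B=\operatorname{Ad}u\circ\beta$ for a unitary $u\in N'$. This relation is transitive. If $\theta_1:N_1\to N_1'$ and $\theta_2:N_2\to N_2'$ both induce $\beta$, we can perturb them by inner automorphisms so that they agree with $\beta$ on $B$. They then \emph{glue} to an isomorphism $N_1*_BN_2\to N_1'*_{B'}N_2'$ inducing both.

\begin{lem}\label{extend}
Let $N_1,\dots,N_m$ be diffuse. Let $N=N_1*\dots*N_m$ with $m\geq2$, or $N=\LF*N_1*\dots*N_m$ with $m\geq1$. For $r=r_1+\dots+r_m$ with $r_j\geq1$, consider the inclusion
$$D=\bigoplus_j\Mat_{r_j}(N_j)\subset\Mat_r(N).$$
There is an isomorphism $\Mat_r(N)\to\LF*D$ which is the identity on $D$. Consequently, for two inclusions of this form, every trace preserving isomorphism $D\to D'$ extends to an isomorphism $\Mat_r(N)\to\Mat_{r'}(N')$.
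\end{lem}

\begin{proof}
Choose $L(\mathbb Z/3\mathbb Z)\cong B_j\subset N_j$, and let $N_0\subset N$ be obtained by replacing each $N_j$ with $B_j$. Put $B=\bigoplus_j\Mat_{r_j}(B_j)$. By Lemma \ref{attach}, $\Mat_r(N)=\Mat_r(N_0)*_BD$. We also have $\LF*D=(\LF*B)*_BD$. Both $\Mat_r(N_0)$ and $\LF*B$ are interpolated free group factors, so they are isomorphic. Since $B$ is finite dimensional, an isomorphism between them can be perturbed by an inner automorphism to be the identity on $B$. Now glue it with the identity of $D$.
\end{proof}

\begin{cor}\label{two}
Let $\beta_j:\Mat_n(N_j)\to\Mat_{n'}(N_j')$, $j=1,2$, be isomorphisms of diffuse algebras. Let $N'$ be $N_1'*N_2'$ or $\LF*N_1'*N_2'$. Then there is an isomorphism $\Mat_n(N_1*N_2)\to\Mat_{n'}(N')$ inducing $\beta_1$ and $\beta_2$.
\end{cor}

\begin{proof}
Extend $\beta_1\oplus\beta_2$ to an isomorphism $\Mat_{2n}(N_1*N_2)\to\Mat_{2n'}(N')$, and restrict it to the first diagonal block. The restriction extends $\beta_1$. The block matrix unit $e_{12}$ is sent to $ue_{12}$ for a unitary $u$, so on $\Mat_n(N_2)$ the restriction is $\operatorname{Ad}u\circ\beta_2$.
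\end{proof}

\subsection{Admissible rescalings}

\begin{prop}\label{realize}
If connected reduced triangle-free graphs $\Gamma,\Lambda$ are related by an admissible $s$-rescaling $\sigma$, then $M_\Gamma\cong M_\Lambda^s$.
\end{prop}

\begin{proof}
Case (a) is trivial. For each class $c$, with a neighbor $d$, the condition on proportions and Maharam's theorem give an isomorphism
$$\gamma_c:\bigoplus_{v\in c}A_v\to\bigoplus_{w\in\sigma c}A_w$$
which preserves the normalized traces and maps the part where $\ell=k$ onto the part where $\ell=t_dk$. If $t_c=1$, we take $\gamma_c$ to come from a bijection $c\to\sigma c$.

\smallskip
\emph{Case} (c). Both graphs satisfy \eqref{tree}. There $\cA_\Gamma f=(\bigoplus_{v\in c}A_v)\ot(\bigoplus_{w\in d}A_w)$, and
$$f\cQ_cf=\bigoplus_{v\in c}A_v\ot\Mat_{|d|}\big((*_{w\in d}A_w)*A^{*\ell(v)}\big).$$
Let $k=\ell(v)$ for some $v\in c$, so that $|d|+k\geq2$ and $|\sigma d|+t_dk\geq2$. Apply Lemma \ref{extend} to the direct sum of $\gamma_d$ and an isomorphism $A^{\oplus k}\to A^{\oplus t_dk}$, and cut by the unit of the first summand. This extends $\gamma_d$ to an isomorphism
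$$\Mat_{|d|}\big((*_{w\in d}A_w)*A^{*k}\big)\to\Mat_{|\sigma d|}\big((*_{w\in\sigma d}A_w)*A^{*t_dk}\big).$$
Hence $\gamma_c\otimes\gamma_d$ extends to an isomorphism from $f\cQ_cf$ onto its counterpart for $\Lambda$. By symmetry it also extends to $f\cQ_df$. Gluing gives $\Mat_{|c||d|}(M_\Gamma)\cong\Mat_{s|c||d|}(M_\Lambda)$, as required.

\smallskip
\emph{Case} (b). Let $U_1,U_2$ be the sides and let $t_i$ be the value of $t$ on $U_i$. We may assume that $t_1\neq1$. Choose $n_i$ divisible by $|c|$ for all $c\in U_i$, and put $n_i'=t_in_i$. We proceed in four steps.

\smallskip
{\bf Step 1.} \emph{Inserting free group factors.} Put $P_c=*_{v\in c}A_v$ if $t_c=1$, and $P_c=\LF*(*_{v\in c}A_v)$ otherwise. For $S\subset\overline\Gamma$, let $P_S$ be the graph product of the $P_c$ over $S$. Define $P_c'$ and $P_S'$ in the same way from $\sigma c$ and $\sigma S$. We claim that $M_\Gamma$ is isomorphic to the algebra obtained from $P_{\overline\Gamma}$ by attaching $A_v\ot A^{*\ell(v)}$ along $A_v$, for all $v\in\Gamma^\circ$.

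Without the copies of $\LF$, this follows from \eqref{afp}. To insert the copy belonging to $c$, take $v\in c$ and $v'$ as in (F1). Put $L=\lk(v)\cap\Gamma^\circ$, and let $\Gamma'$ be $\Gamma$ with $v$ and its leaves removed. Then
$$M_\Gamma=\Big(M_{\Gamma'}*_{M_L\ot A_{v'}}\big(M_L\ot(A_{v'}*A_v)\big)\Big)*_{A_v}\big(A_v\ot A^{*\ell(v)}\big).$$
Corollary \ref{two} gives an isomorphism $A_{v'}*A_v\to\LF*A_{v'}*A_v$ inducing the identity on $A_{v'}$ and on $A_v$. By gluing twice, we see that $M_\Gamma$ is unchanged if we add a vertex with link $L$ and vertex algebra $\LF$. Counting the new vertex in the class $c$, the inclusions of links in (F1) persist, so we can repeat this for the other classes. The claim follows, and it holds for $\Lambda$ as well.

\smallskip
{\bf Step 2.} \emph{Isomorphisms on each side.} For $c\in U_i$, put $r_c=n_i/|c|=n_i'/|\sigma c|$. There is an isomorphism $\alpha_c:\Mat_{n_i}(P_c)\to\Mat_{n_i'}(P_c')$ which equals $\operatorname{id}\otimes\gamma_c$ on the block diagonal algebra $\bigoplus_{v\in c}\Mat_{r_c}(A_v)$. For $t_i\neq1$ this is Lemma \ref{extend}, and for $t_i=1$ we use the chosen bijection.

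If $t_2=1$, the bijections define isomorphisms $\alpha_S:\Mat_{n_2}(P_S)\to\Mat_{n_2'}(P_S')$ for all $S\subset U_2$, and $\alpha_S$ induces $\alpha_{S'}$ for $S'\subset S$.

If $t_i\neq1$, we construct such a system for the subtrees $S$ of a tree $\mathcal T_i$ given by (F2). For each edge $\{c,c'\}$ of $\mathcal T_i$, Corollary \ref{two} provides $\alpha_{\{c,c'\}}$ inducing $\alpha_c$ and $\alpha_{c'}$. Gluing one edge at a time, we get $\alpha_S$ inducing the isomorphisms of all the edges and vertices of $S$.

Let $S'\subset S$ be a subtree with at least one edge. On the algebra of each edge $\varepsilon$ of $S'$, we have $\alpha_S=\operatorname{Ad}u_\varepsilon\circ\alpha_{S'}$ for some unitary $u_\varepsilon$. If $\varepsilon,\varepsilon'$ share a vertex $c$, then $u_\varepsilon^*u_{\varepsilon'}$ commutes with a unitary conjugate of $\Mat_{n_i'}(P_c')$. As $P_c'$ is a II$_1$ factor, Lemma \ref{central} shows that it has trivial relative commutant in the free product $P_S'$. So $u_\varepsilon^*u_{\varepsilon'}$ is a scalar. Since $S'$ is connected, $\alpha_S$ induces $\alpha_{S'}$.

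\smallskip
{\bf Step 3.} \emph{Gluing the two sides.} For an edge $\{c,c'\}$ of $\mathcal T_1$, put $L_{cc'}=\lk(c)\cap\lk(c')$. This set is nonempty. Otherwise no subtree $\lk(d)$, $d\in U_2$, would cross that edge, and $\overline\Gamma$ would be disconnected. When $t_2\neq1$, both $\lk(c)$ and $L_{cc'}$ are subtrees of $\mathcal T_2$.

Root $\mathcal T_1$ at some $c_0$, start from $P_{c_0}\ot P_{\lk(c_0)}$, and move away from the root. For a child $c'$ of $c$, attach
$$P_{\{c,c'\}}\ot P_{L_{cc'}}\ \text{ along }\ P_c\ot P_{L_{cc'}},\quad\text{and then}\quad P_{c'}\ot P_{\lk(c')}\ \text{ along }\ P_{c'}\ot P_{L_{cc'}}.$$
By (F2), a neighbor of $c'$ which has already appeared must lie in $L_{cc'}$. So \eqref{afp} applies at each stage, and the final algebra is $P_{\overline\Gamma}$.

Tensor everything with $\Mat_{n_1}(\mathbb C)\otimes\Mat_{n_2}(\mathbb C)$. On the pieces we have the isomorphisms $\alpha_c\otimes\alpha_{\lk(c)}$ and $\alpha_{\{c,c'\}}\otimes\alpha_{L_{cc'}}$. By Step 2, both induce $\alpha_c\otimes\alpha_{L_{cc'}}$. They therefore glue to an isomorphism
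$$\Mat_{n_1n_2}(P_{\overline\Gamma})\to\Mat_{n_1'n_2'}(P'_{\overline\Gamma})$$
inducing $\alpha_c\otimes\alpha_d$ for all adjacent $c\in U_1$, $d\in U_2$.

\smallskip
{\bf Step 4.} \emph{Attaching the leaves.} We treat one class $c$ at a time. Say $c\in U_1$, the other case being symmetric, and fix a neighbor $d$. Attaching $A_v\ot A^{*\ell(v)}$ along $A_v$ is the same as attaching $A_v\ot(P_d*A^{*\ell(v)})$ along $A_v\ot P_d$. By Lemma \ref{attach}, doing this for all $v\in c$ amounts, for the matrix algebras, to attaching
$$D=\bigoplus_{v\in c}\Mat_{r_c}(A_v)\ot\Mat_{n_2}(P_d*A^{*\ell(v)})\quad\text{along}\quad B=\bigoplus_{v\in c}\Mat_{r_c}(A_v)\ot\Mat_{n_2}(P_d).$$
The isomorphism constructed so far induces $(\operatorname{id}\otimes\gamma_c)\otimes\alpha_d$ on $B$.

For each value $k\geq1$ of $\ell$ on $c$, apply Lemma \ref{extend} to the direct sum of $\alpha_d$ and an isomorphism $A^{\oplus k}\to A^{\oplus t_2k}$, and cut by the first block. This extends $\alpha_d$ to an isomorphism
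$$\Mat_{n_2}(P_d*A^{*k})\to\Mat_{n_2'}(P_d'*A^{*t_2k}).$$
By the choice of $\gamma_c$, the map $(\operatorname{id}\otimes\gamma_c)\otimes\alpha_d$ thus extends to an isomorphism from $D$ onto its counterpart for $\Lambda$, and we can glue. The result still induces all the maps obtained in Step 3. After treating every class, Step 1 gives $\Mat_{n_1n_2}(M_\Gamma)\cong\Mat_{sn_1n_2}(M_\Lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{classification}}

Only sufficiency remains. If one of the graphs is connected, then so is the other, and Proposition \ref{realize} applies.

Otherwise, $M_\Gamma$ and $M_\Lambda$ are the free products of the algebras of their components. The hypotheses force $s$ to be rational, say $s=n'/n$. Apply Lemma \ref{extend} with the following block sizes: $1$ for an isolated vertex, $k$ for a component $K_{1,k}$, and $n$, respectively $n'$, for a large component of $\Gamma$, respectively $\Lambda$. The total sizes satisfy $r'=sr$.

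The blocks of matched large components are isomorphic by Proposition \ref{realize}. The blocks of the isolated vertices are copies of $A$. By Lemma \ref{extend} and Maharam's theorem, the block of $K_{1,k}$ is
$$A\ot\Mat_k(A^{*k})\cong A\ot(\LF*A),$$
and any finite direct sum of copies of this algebra is again isomorphic to it. Since $a(\Lambda)=s\,a(\Gamma)$ and $b(\Lambda)=s\,b(\Gamma)$, the two block diagonal algebras are isomorphic by a map preserving the normalized traces. Hence $\Mat_r(M_\Gamma)\cong\Mat_{sr}(M_\Lambda)$, that is, $M_\Gamma\cong M_\Lambda^s$. \qed

\section{Further remarks and open problems}\label{remarks}

\subsection{Graphs with triangles}

When $\Gamma=\Gamma^\circ$, Theorem \ref{general} reduces the classification to deciding which solutions of the equations $\prod_{c\in K}t_c=s$ come from isomorphisms. We do not know what should replace (F2) in general.

When $\Gamma\neq\Gamma^\circ$, coincidences occur even among graphs with no two equal links, so the hypothesis on stars in the last part of Theorem \ref{general} cannot be dropped. Let $\Delta$ be the cone over a pentagon, and let $\Gamma_k$ be the cone over $k\geq2$ disjoint copies of $\Delta$. Since $M_\Delta$ has $A$ as a tensor factor, $M_\Delta^{\oplus k}\cong M_\Delta$. Lemma \ref{extend} then gives $\Mat_k(M_{\Gamma_k})\cong A\ot(\LF*M_\Delta)$. A second application of the lemma shows that $\Gamma_2\sqcup\Gamma_4$ and $\Gamma_3\sqcup\Gamma_3$ give isomorphic factors.

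\subsection{Separable summands}

Theorem \ref{main} and the constructions of Section \ref{construct} allow $A$ to have a separable direct summand. Section \ref{recover} does not, because the robust MASAs then account for only a corner of $\cA_\Gamma$. It would be interesting to know whether Theorems \ref{general} and \ref{classification} hold for every diffuse non-separable abelian $A$.

\end{document}
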